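\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\Z{{\mathbb{Z}}}
\newcommand\CC{{\mathbb{C}}}

\begin{document}

\title{One-relator K\"ahler groups and the Freiheitssatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32J27, 20F05 (Primary); 20E06, 14F35 (Secondary)}


\begin{abstract}
We give a short proof of the theorem of Biswas and Mj that the infinite
one-relator K\"ahler groups are the groups of closed orientable
$2$-orbifolds of positive genus with at most one cone point. The only
theorem about one-relator groups that it uses is Magnus's Freiheitssatz.
\end{abstract}

\maketitle

\section{Introduction}

A group is \emph{K\"ahler} if it is the fundamental group of a compact
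K\"ahler manifold; a general reference is \cite{abckt}. It is a
\emph{one-relator group} if it has a presentation with finitely many
generators and a single relator. Amor\'os \cite{amoros} and Arapura
\cite{arapura} found restrictions on the groups having both properties and
asked for a classification. Biswas and Mj \cite{bm} obtained the following
answer, of which this note gives an elementary proof (see Theorem
\ref{main} and Section \ref{examples}).

\begin{theorem}[Biswas--Mj]\label{intro}
Up to isomorphism, the infinite one-relator K\"ahler groups are exactly the
groups
$$
\Big\langle a_1,b_1,\dots,a_g,b_g \ \Big|\
\Big(\prod_{i=1}^g [a_i,b_i]\Big)^n \Big\rangle ,\qquad g,n\geq 1 .
$$
Each of them is the fundamental group of a smooth complex projective
variety.
\end{theorem}

A one-relator presentation with two or more generators defines a group
with infinite abelianization. So the finite one-relator groups are the
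finite cyclic groups, and these are K\"ahler by Serre's Theorem
\ref{serre}.

We know of two earlier proofs. The proof in \cite{bm} starts from the
Magnus--Moldavanskii splitting of the group as an HNN extension. It then
uses the Delzant--Gromov theory of cuts, Collins's theorems on
intersections of Magnus subgroups, the Feighn--Handel coherence theorem
and the convergence group theorem. The shorter proof of Kotschick
\cite[Section 4]{kotschick} is the one closest to ours. It uses the
Albanese map to obtain an epimorphism onto an orbifold group with finitely
generated kernel $K$, and bounds the number of cone points by the rank
formula for Fuchsian groups \cite{prz}. To show that $K$ is trivial, it
combines the Dicks--Linnell computation of the $\ell^2$-Betti numbers of
one-relator groups \cite{dl} with a vanishing theorem of L\"uck
\cite{lueck} and Gaboriau \cite{gaboriau}. Torsion-free groups on two
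generators escape this method, and for them it appeals to Bieri's work on
geometric invariants \cite{bieri}.

Here is the plan of our proof. We obtain $K$ as Kotschick does, and split
the group as an HNN extension as Biswas and Mj do. Conjugation by the
stable letter slides $K$ to either side of a free edge group, so $K$ lies
in that edge group. The same argument, applied to the edge group, shows
that $K$ is trivial. A count of linear equations then bounds the number of
cone points. None of the theorems listed above is assumed, apart from the
elementary facts that produce $K$, and there is no division into cases by
genus or torsion.

\section{Preliminaries}

All manifolds are connected, and $[a,b]=aba^{-1}b^{-1}$. From complex
geometry we use the Hodge decomposition, the Albanese map, Stein
factorization and Riemann's existence theorem. From group theory we use
the following two textbook facts.

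\begin{theorem}[{Freiheitssatz \cite{magnus},
\cite[Theorem IV.5.1]{ls}}]\label{frei}
Let $H=\langle S\mid w\rangle$, with $w$ cyclically reduced. A subset of
$S$ that omits some letter occurring in $w$ is a basis of a free subgroup
of $H$.
\end{theorem}

The second fact is the standard construction of HNN extensions
\cite[Section I.1.4]{trees}. Let $G$ be an HNN extension of $H$ whose
stable letter $t$ conjugates $A\subset H$ onto $tAt^{-1}=B\subset H$. Let
$\chi\colon G\to\Z$ send $t$ to $1$ and $H$ to $0$. Then $\ker\chi$ is the
amalgam of the chain of groups $H_i=t^iHt^{-i}$, $i\in\Z$, in which
$H_{i-1}$ and $H_i$ are joined along $t^iAt^{-i}$. Cutting the chain at
$A$ expresses $\ker\chi$ as the free product of its two halves amalgamated
over $A$. In particular,
\begin{equation}\label{halves}
\langle H_i : i<0\rangle\,\cap\,\langle H_i : i\geq 0\rangle\,=\,A .
\end{equation}

\begin{defn}
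For $g\geq1$, $s\geq0$ and $m_1,\dots,m_s\geq 1$, the \emph{orbifold
group} $\Gamma(g;m_1,\dots,m_s)$ is
$$
\Big\langle a_1,b_1,\dots,a_g,b_g,c_1,\dots,c_s\ \Big|\
\Big(\prod_{i=1}^g[a_i,b_i]\Big)c_1\cdots c_s,\
c_1^{m_1},\dots,c_s^{m_s}\Big\rangle .
$$
\end{defn}

Its first Betti number is $2g$, and entries $m_j=1$ may be deleted without
changing it. Eliminating $c_1$ shows that the groups in Theorem
\ref{intro} are the groups $\Gamma(g;n)$.

By a \emph{fibration} we mean a surjective holomorphic map
$f\colon X\to C$ with connected fibers from a compact complex manifold to
a compact Riemann surface. The \emph{multiplicity} of the fiber over $p$
is the greatest common divisor of the coefficients of the divisor $f^*p$.
The fiber is \emph{multiple} if this number exceeds one. The next lemma is
well known (see \cite{catanese}), and we recall its proof.

\begin{lemma}\label{fib}
Let $f\colon X\to C$ be a fibration, where $C$ has genus $g\geq1$. Let
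$m_1,\dots,m_s$ be the multiplicities of its multiple fibers, and let
$\Phi$ be the fiber over a regular value. Then there is an exact sequence
$$
\pi_1(\Phi)\longrightarrow\pi_1(X)\longrightarrow
\Gamma(g;m_1,\dots,m_s)\longrightarrow 1 .
$$
\end{lemma}

\begin{proof}
Let $C^\circ$ be the complement of the finitely many critical values, and
put $X^\circ=f^{-1}(C^\circ)$. The proper submersion $X^\circ\to C^\circ$
is a fiber bundle, so
$\pi_1(\Phi)\to\pi_1(X^\circ)\to\pi_1(C^\circ)\to1$ is exact. The group
$\pi_1(X)$ is obtained from $\pi_1(X^\circ)$ by killing a small loop around
each irreducible component of $X\setminus X^\circ$. If a component has
coefficient $\mu$ in $f^*p$, its loop maps to a conjugate of $c_p^{\mu}$,
where $c_p$ is a small loop around $p$. Hence the quotient of $\pi_1(X)$
by the image of $\pi_1(\Phi)$ is obtained from $\pi_1(C^\circ)$ by killing
all these powers $c_p^\mu$. This gives $\Gamma(g;m_1,\dots,m_s)$.
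\end{proof}

The following result is needed only to construct examples.

\begin{theorem}[{Serre \cite{serre},
\cite[Example 1.11]{abckt}}]\label{serre}
Every finite group acts freely, by automorphisms, on some simply connected
smooth complex projective variety.
\end{theorem}

\section{One-relator Groups}

The K\"ahler hypothesis enters only through the following known lemma; see
\cite[Section 4]{amoros} and \cite[Section 4]{kotschick}.

\begin{lemma}\label{alb}
Let $X$ be a compact K\"ahler manifold whose fundamental group
$G=\langle x_1,\dots,x_k\mid w\rangle$ is infinite. Then $b_1(G)=k$, and
there is a fibration $X\to C$ with $C$ of positive genus.
\end{lemma}

\begin{proof}
There is a $K(G,1)$ with one vertex, $k$ edges and one $2$-cell. Thus
$b_2(G)\leq1$, and if $b_2(G)=1$ then the $2$-cell is a cycle and
$b_1(G)=k$. The classifying map $X\to K(G,1)$ induces an isomorphism on
$H^1$. So the subspace $W\subset H^2(X,\CC)$ spanned by products of classes
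of degree one satisfies $\dim W\leq b_2(G)\leq 1$.

Either $k\geq2$ or $G\cong\Z$, so $b_1(X)>0$ and $X$ carries a holomorphic
$1$-form $\alpha\neq0$. If $\omega$ is the K\"ahler form, then
$$
\int_X\sqrt{-1}\,\alpha\wedge\bar\alpha\wedge\omega^{\dim X-1}>0 .
$$
Hence $W$ is the line spanned by the class of $\alpha\wedge\bar\alpha$,
which has type $(1,1)$. In particular $b_2(G)=1$ and $b_1(G)=k$.

For holomorphic $1$-forms $\beta$ and $\gamma$, the class of
$\beta\wedge\gamma$ lies in $W\cap H^{2,0}(X)=0$, so $\beta\wedge\gamma=0$.
The Albanese map of $X$ is therefore non-constant and of rank at most one
everywhere, so its image is a curve. Stein factorization gives a fibration
$X\to C$. The genus of $C$ is positive because $C$ has a non-constant
holomorphic map to a torus.
\end{proof}

The next lemma is the main step. Its first half is the usual rewriting of
Magnus and Moldavanskii \cite{magnus,mo}. We allow the relator to be
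trivial, so that the lemma also applies to free groups.

\begin{lemma}\label{slide}
Let $G=F/\langle\!\langle w\rangle\!\rangle$, where $F$ is free of finite
rank and $w\in F$. Let $K\neq1$ be a finitely generated normal subgroup of
$G$ that is killed by an epimorphism $\chi\colon G\to\Z$. Then:
\begin{enumerate}
\item $w\neq1$;
\item $K$ lies in a finitely generated free subgroup $A$ such that
$G=\langle A,t\rangle$ for some $t\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Run the Euclidean algorithm on the values of $\chi$ on a basis of $F$.
This produces a basis $t,y_1,\dots,y_r$ with $\chi(t)=1$ and
$\chi(y_j)=0$. The kernel of $F\to\Z$ contains $w$ and is free on the
letters $y_{j,i}=t^iy_jt^{-i}$, where $1\leq j\leq r$ and $i\in\Z$. If
$w\neq1$, conjugate $w$ so that it is cyclically reduced in these letters
and the least index $i$ occurring in it is $0$, and let $d$ be the greatest
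index $i$ occurring in it. If $w=1$, put $d=0$.

Let $H=\langle\, y_{j,i}\ (0\leq i\leq d)\mid w\,\rangle$, and consider its
subgroups
$$
A=\langle y_{j,i} : 0\leq i<d\rangle,\qquad
B=\langle y_{j,i} : 0<i\leq d\rangle .
$$
They are free on the displayed generators: for $d=0$ they are trivial, and
for $d>0$ this is Theorem \ref{frei}. Therefore
$$
\langle\, H,t\mid ty_{j,i}t^{-1}=y_{j,i+1}\ \ (0\leq i<d)\,\rangle
$$
is an HNN extension. Eliminating the $y_{j,i}$ with $i>0$ shows that it is
$G$.

The groups $H_i=t^iHt^{-i}$ generate $\ker\chi$. As $K$ is finitely
generated, it lies in $\langle H_i : |i|<m\rangle$ for some $m$. As $K$ is
normal,
$$
K=t^{-m}Kt^{m}\subset\langle H_i : i<0\rangle
\qquad\text{and}\qquad
K=t^{m}Kt^{-m}\subset\langle H_i : i\geq0\rangle .
$$
So $K\subset A$ by \eqref{halves}. Since $K\neq1$, we must have $d>0$.
Thus $w\neq1$, and $A$ contains every $y_j=y_{j,0}$, which gives
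$G=\langle A,t\rangle$.
\end{proof}

\begin{prop}\label{kernel}
Let $K$ be a finitely generated normal subgroup of a one-relator group
$G$. If $b_1(G/K)\geq 2$, then $K=1$.
\end{prop}

\begin{proof}
Suppose that $K\neq1$, and choose an epimorphism $\phi\colon G\to\Z^2$
killing $K$. Apply Lemma \ref{slide}(2) to the first coordinate of $\phi$.
We get $G=\langle A,t\rangle$, with $A$ free of finite rank and
$K\subset A$. Since $\Z^2$ is not cyclic, the free abelian group $\phi(A)$
is non-trivial. So $A$ has an epimorphism to $\Z$ killing $K$. This
contradicts Lemma \ref{slide}(1) for the group $A$, presented with trivial
relator.
\end{proof}

\begin{rmk}
Lemma \ref{slide} is a variant of Moldavanskii's theorem that $\ker\chi$
is free whenever it is finitely generated \cite{mo}. Its first assertion
is a case of Schreier's theorem on normal subgroups of free groups. We do
not claim the statement of Proposition \ref{kernel} as new. The case
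$K=[G,G]$ is what Kotschick takes from \cite{bieri}. The general case can
be extracted from the Karrass--Solitar theorem on finitely
\emph{presented} normal subgroups \cite{ks}, together with the coherence
of one-relator groups proved by Jaikin-Zapirain and Linton \cite{jzl}.
The argument above does not need $K$ to be finitely presented.
\end{rmk}

\section{Orbifold Groups}

\subsection{Counting cone points}

One representation, built from the classical clock and shift matrices,
will serve both to bound the number of cone points and to construct the
examples.

\begin{lemma}\label{rep}
Let $\Gamma=\Gamma(g;m_1,\dots,m_s)$ and $N=m_1\cdots m_s$. For each $j$,
let $\zeta_j$ be a primitive $m_j$-th root of unity. There is a
homomorphism $\rho\colon\Gamma\to\mathrm{GL}_N(\CC)$ with finite image such
that $\rho(c_j)=\zeta_jI$ for all $j$.
\end{lemma}

\begin{proof}
Put $\zeta=(\zeta_1\cdots\zeta_s)^{-1}$, so that $\zeta^N=1$. On a basis
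$(e_l)_{l\in\Z/N}$ of $\CC^N$, define
$$
\rho(a_1)e_l=\zeta^le_l,\qquad \rho(b_1)e_l=e_{l+1},\qquad
\rho(c_j)e_l=\zeta_je_l ,
$$
and let the other generators act trivially. Then
$[\rho(a_1),\rho(b_1)]=\zeta I$, so all the relations hold. The image is
finite because it consists of monomial matrices whose non-zero entries are
$N$-th roots of unity.
\end{proof}

The following inequality is contained in the rank formula of Peczynski,
Rosenberger and Zieschang \cite{prz}. We prove it by counting cocycles,
which is a form of the Fox calculus method for bounding ranks (compare
\cite{lustig}).

\begin{prop}\label{rank}
If all $m_j\geq2$ and $\Gamma=\Gamma(g;m_1,\dots,m_s)$ is generated by $k$
elements, then $k\geq 2g+s-1$.
\end{prop}

\begin{proof}
Take $\rho$ as in Lemma \ref{rep}. Let $U$ be the vector space of maps
$u\colon\Gamma\to\CC^N$ for which $\gamma\cdot v=\rho(\gamma)v+u(\gamma)$
defines an action of $\Gamma$ on $\CC^N$. Such a map is determined by its
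values on a generating set, so $\dim U\leq kN$.

Now assign arbitrary values of $u$ to the $2g+s$ generators $a_i,b_i,c_j$.
The map $v\mapsto\zeta_jv+u(c_j)$ has a fixed point because
$\zeta_j\neq1$, and so it has order $m_j$. Thus the relations
$c_j^{m_j}=1$ hold automatically. The one remaining relator acts as
translation by a vector that depends linearly on the assigned values, so
it imposes $N$ linear equations. Hence $\dim U\geq(2g+s)N-N$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Every infinite one-relator K\"ahler group is isomorphic to $\Gamma(g;n)$
for some $g,n\geq1$.
\end{theorem}

\begin{proof}
Let $G=\langle x_1,\dots,x_k\mid w\rangle$ be such a group. Lemmas
\ref{alb} and \ref{fib} give an epimorphism
$G\to\Gamma=\Gamma(g;m_1,\dots,m_s)$ with $g\geq1$ and all $m_j\geq2$. Its
kernel is a quotient of the fundamental group of a compact manifold, and
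so is finitely generated. Since $b_1(\Gamma)=2g\geq2$, Proposition
\ref{kernel} shows that $G\cong\Gamma$. By Lemma \ref{alb} and Proposition
\ref{rank},
$$
2g=b_1(G)=k\geq 2g+s-1 .
$$
Hence $s\leq1$. Take $n=m_1$ if $s=1$, and $n=1$ if $s=0$.
\end{proof}

\subsection{Examples}\label{examples}

It remains to realize $\Gamma(g;n)$, for given $g,n\geq1$, by a smooth
projective variety. We use the standard diagonal quotient construction;
compare \cite[Lemma 1.15]{abckt} and \cite[Section 2]{kotschick}.

Let $C$ be a compact Riemann surface of genus $g$, and let $p\in C$. Lemma
\ref{rep} gives a finite quotient $Q$ of $\Gamma(g;n)$ in which $c_1$ has
order $n$. By Riemann's existence theorem, the epimorphism
$$
\pi_1(C\setminus\{p\})\longrightarrow\Gamma(g;n)\longrightarrow Q
$$
defines a connected Galois cover $q\colon C'\to C$ with group $Q$. It is
unramified away from $p$ and has ramification index $n$ over $p$. By
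Theorem \ref{serre}, the group $Q$ acts freely on a simply connected smooth
projective variety $Y$. The diagonal action on $C'\times Y$ is then free,
so
$$
X=(C'\times Y)/Q
$$
is a smooth projective variety.

Define $f\colon X\to C$ by $f([z,y])=q(z)$. Every fiber of $f$ is an image
of $Y$, so $f$ is a fibration. The quotient map $C'\times Y\to X$ is a
local biholomorphism. Hence $f$ is a submersion over $C\setminus\{p\}$,
where its fibers are copies of $Y$, and it has the local form
$(z,y)\mapsto z^n$ along the fiber over $p$. That fiber therefore has
multiplicity $n$. Since $\pi_1(Y)=1$, Lemma \ref{fib} gives
$\pi_1(X)\cong\Gamma(g;n)$. Together with Theorem \ref{main}, this proves
Theorem \ref{intro}. \qed

\begin{thebibliography}{99}

\bibitem{amoros} J. Amor\'os, On the Malcev completion of K\"ahler groups,
\emph{Comment. Math. Helv.} \textbf{71} (1996), 192--212;
arXiv:alg-geom/9410013.

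\bibitem{abckt} J. Amor\'os, M. Burger, K. Corlette, D. Kotschick and
D. Toledo, \emph{Fundamental groups of compact K\"ahler manifolds}, Math.
Surveys Monogr. 44, Amer. Math. Soc., 1996.

\bibitem{arapura} D. Arapura, Fundamental groups of smooth projective
varieties, in \emph{Current topics in complex algebraic geometry}, MSRI
Publ. 28, Cambridge Univ. Press, 1995, 1--16.

\bibitem{bieri} R. Bieri, Deficiency and the geometric invariants of a
group, \emph{J. Pure Appl. Algebra} \textbf{208} (2007), 951--959.

\bibitem{bm} I. Biswas and M. Mj, One-relator K\"ahler groups,
\emph{Geom. Topol.} \textbf{16} (2012), 2171--2186; arXiv:1201.5772.

\bibitem{catanese} F. Catanese, Fibred K\"ahler and quasi-projective
groups, \emph{Adv. Geom.} (2003), suppl., S13--S27.

\bibitem{dl} W. Dicks and P. A. Linnell, $L^2$-Betti numbers of
one-relator groups, \emph{Math. Ann.} \textbf{337} (2007), 855--874.

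\bibitem{gaboriau} D. Gaboriau, Invariants $\ell^2$ de relations
d'\'equivalence et de groupes, \emph{Publ. Math. IH\'ES} \textbf{95}
(2002), 93--150.

\bibitem{jzl} A. Jaikin-Zapirain and M. Linton, On the coherence of
one-relator groups and their group algebras, \emph{Ann. of Math.}
\textbf{201} (2025), 909--959.

\bibitem{ks} A. Karrass and D. Solitar, One relator groups having a
finitely presented normal subgroup, \emph{Proc. Amer. Math. Soc.}
\textbf{69} (1978), 219--222.

\bibitem{kotschick} D. Kotschick, The deficiencies of K\"ahler groups,
\emph{J. Topol.} \textbf{5} (2012), 639--650; arXiv:1204.6278.

\bibitem{lueck} W. L\"uck, Hilbert modules and modules over finite von
Neumann algebras and applications to $L^2$-invariants, \emph{Math. Ann.}
\textbf{309} (1997), 247--285.

\bibitem{lustig} M. Lustig, On the rank, the deficiency and the
homological dimension of groups: the computation of a lower bound via Fox
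ideals, in \emph{Topology and combinatorial group theory}, Lecture Notes
in Math. 1440, Springer, 1990.

\bibitem{ls} R. C. Lyndon and P. E. Schupp, \emph{Combinatorial group
theory}, Springer, 1977.

\bibitem{magnus} W. Magnus, \"Uber diskontinuierliche Gruppen mit einer
definierenden Relation (Der Freiheitssatz), \emph{J. Reine Angew. Math.}
\textbf{163} (1930), 141--165.

\bibitem{mo} D. I. Moldavanskii, Certain subgroups of groups with one
defining relation, \emph{Sibirsk. Mat. Zh.} \textbf{8} (1967), 1370--1384.

\bibitem{prz} N. Peczynski, G. Rosenberger and H. Zieschang, \"Uber
Erzeugende ebener diskontinuierlicher Gruppen, \emph{Invent. Math.}
\textbf{29} (1975), 161--180.

\bibitem{serre} J.-P. Serre, Sur la topologie des vari\'et\'es
alg\'ebriques en caract\'eristique $p$, in \emph{Symposium internacional
de topolog\'{\i}a algebraica}, UNAM and UNESCO, Mexico City, 1958, 24--53.

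\bibitem{trees} J.-P. Serre, \emph{Trees}, Springer, 1980.

\end{thebibliography}

\end{document}
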